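\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\title{Escape by $\alpha$-stable noise from a quartic double well:\\ the curve that joins Kramers' law to the jump law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time needed to cross a potential barrier is set by its height under Gaussian noise, and by its width under $\alpha$-stable noise with $\alpha<2$. Simulations indicate that a single curve joins the two laws. We determine this curve for every quartic double well. It is given by the imaginary part $\pi R$ of an analytic function at the complex noise strength $De^{i\pi\alpha/2}$. The construction yields the integrated relaxation time exactly, for all $\alpha\in(0,2]$ and all $D>0$. In the symmetric well we prove that the mean escape time is $1/R+O(\log(1/D))$, uniformly up to $\alpha=2$, so the relative error is exponentially small where the two laws cross. The rate $R$ is a Lorentzian average of a positive measure, which for $\alpha>1$ has an Arrhenius density with Kramers' prefactor. The peak of the Lorentzian gives Kramers' law and its tail gives the jump law. We deduce a uniform expansion of $R$ to all orders, the profile of the crossover, and the range in which the two wells of a tilted potential obey different laws.
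\end{abstract}

\section{INTRODUCTION}

Random forcing lets a bistable system switch between its stable states, and the switching rate is a basic quantity in reaction kinetics \cite{Kramers} and in the study of abrupt climate change \cite{DitlevsenGRL}. When the forcing has heavy tails, it is natural to model it by the symmetric $\alpha$-stable process $L_\alpha$, with $\E e^{ikL_\alpha(t)}=e^{-t|k|^\alpha}$ and $0<\alpha\le2$. We study the Langevin equation
\begin{equation}\label{eq:langevin}
dX=-V'(X)\,dt+\frac{\sigma}{\sqrt2}\,dL_\alpha,\qquad
V(x)=\Delta\Big(1-\frac{x^2}{\omega^2}\Big)^2-\frac{4c\Delta}{\omega}\,x,
\end{equation}
with $|c|<c_*=2/(3\sqrt3)$. Every quartic double well has this form up to a translation and an additive constant. For $c=0$ the barrier has height $\Delta$ and lies at distance $\omega$ from each minimum.

For $\alpha=2$ the escape time is exponential in the height. For $\alpha<2$ and weak noise it is a power of the width. Yet the noise depends continuously on $\alpha$. Del Amo and Ditlevsen \cite{dAD} examined this transition by simulation and scaling. They found that the escape times collapse onto a universal curve, which for $\alpha$ near $2$ follows first one law and then the other, and they placed the change at the intersection of the two laws. They obtained no formula for the curve and no error estimate.

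The aim of this paper is to find the curve and to prove that it describes the escape time. The answer is the rate \eqref{eq:lorentz}. Theorems~\ref{thm:relax} and~\ref{thm:escape} relate it to the process, and Theorem~\ref{thm:weak} extracts both laws from it. The theorems are proved in the Appendix.

\section{ESCAPE TIME}

Let $\lambda$ be the mean time that the process, started at the right minimum, takes to reach or pass the left one. For $c=0$ the known weak noise laws are
\begin{equation}\label{eq:known}
\lambda\sim\frac{\pi\omega^2}{\sqrt8\,\Delta}\,e^{2\Delta/\sigma^2}\quad(\alpha=2),\qquad\quad
\lambda\sim\frac{\pi}{\Gamma(\alpha)\sin(\pi\alpha/2)}\Big(\frac{\sqrt2\,\omega}{\sigma}\Big)^{\alpha}\quad(\alpha<2).
\end{equation}
The first is due to Kramers \cite{Kramers}. The second goes back to Ditlevsen \cite{DitlevsenPRE}, and Imkeller and Pavlyukevich \cite{IP06,IP08} developed its rigorous theory for general potentials; see \cite{WangRhee} for a recent extension. In that theory $\alpha$ is fixed before the noise tends to zero, so it does not reach the transition. Competition between a Brownian noise and a separate stable noise is studied in \cite{Capala,Anugu}.

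At finite noise, Chechkin and coworkers \cite{Chechkin05,Chechkin07} simulated the problem and treated $\alpha=1$ in a constant flux approximation. Dubkov, Spagnolo and coworkers \cite{Dubkov09,Dubkov23} reduced relaxation and residence times to a differential equation in Fourier space, which they solved for Cauchy noise in a cubic potential. We know of no earlier solution of the double well problem for general $\alpha$, and of no earlier estimate of its escape time that is uniform up to $\alpha=2$.

Several ingredients below have earlier sources. Fourier methods for polynomial drifts go back to Frisch and Lloyd \cite{FrischLloyd}. Langer \cite{Langer} obtained decay rates as imaginary parts of analytic continuations. The link between tunnelling, dispersion relations and divergent series is modelled on the anharmonic oscillator \cite{Simon,BenderWu}. For $c=0$ our auxiliary equation is a cubic string, whose Weyl functions were analysed for discrete masses by Lundmark and Szmigielski \cite{LS}. Wronskian relations for third order equations with power coefficients appear in \cite{DoreyTateo}.

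\section{SCALING THE POTENTIAL}

From now on we measure length in units of $\omega$ and time in units of $\omega^2/(4\Delta)$. Then \eqref{eq:langevin} takes the standard form
\begin{equation}\label{eq:scaled}
dX=b(X)\,dt+D^{1/\alpha}dL_\alpha,\qquad b(x)=x-x^3+c,\qquad
D=\frac{\omega^2}{4\Delta}\Big(\frac{\sigma}{\sqrt2\,\omega}\Big)^\alpha .
\end{equation}
Let $x_-<x_0<x_+$ be the zeros of $b$. They sum to zero, and $\pm x_\pm>1/\sqrt3$. Put
\[
\tau=\inf\{t:X_t\le x_-\},\qquad T=\E_{x_+}\tau,\qquad\text{so that}\quad\lambda=\frac{\omega^2}{4\Delta}\,T .
\]
The width, the height and Kramers' prefactor are
\[
w=x_+-x_0,\qquad h=\int_{x_0}^{x_+}b(x)\,dx,\qquad P=\frac{\sqrt{|b'(x_+)\,b'(x_0)|}}{2\pi}.
\]
For $c=0$ they equal $1$, $1/4$ and $1/(\sqrt2\,\pi)$. The laws \eqref{eq:known} correspond to the rates
\begin{equation}\label{eq:rates}
r_K=Pe^{-h/D},\qquad r_J=\frac{\Gamma(\alpha)\sin\theta}{\pi w^\alpha}\,D,\qquad\text{where}\quad\theta=\frac{\pi(2-\alpha)}{2}.
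\end{equation}
A tilde marks the same quantity with $c$ replaced by $-c$, which describes the left well. The tilt $c$ is fixed, and constants may depend on it.

\section{UNIVERSAL CURVE}

For $g>0$ consider
\begin{equation}\label{eq:ode}
y'''-y'+(c+g\,\xi^{\alpha-1})\,y=0,\qquad \xi>0 .
\end{equation}
As shown in the Appendix, exactly one solution has $y(0)=1$ and $y(\xi)=O(e^{-x_+\xi})$. Define
\[
M_1(g)=-y'(0),\qquad M_2(g)=y''(0),\qquad B(g)=M_2+x_0M_1+x_+x_- .
\]
In the symmetric well $B=y''(0)-1$.

\begin{theorem}\label{thm:structure}
Let $0<\alpha\le2$. The functions $M_1,M_2$ extend holomorphically to $\mathbb C\setminus(-\infty,0]$. For $\alpha>1$ they also continue across the negative axis from above. There is a positive measure $\rho_\alpha$ on $(0,\infty)$ such that
\begin{equation}\label{eq:stieltjes}
B(g)=g\int_0^\infty\frac{\rho_\alpha(ds)}{s\,(s+g)} .
\end{equation}
Its moments $a_n=\int s^{-n-1}\rho_\alpha(ds)$, $n\ge1$, are finite and equal the explicit integrals \eqref{eq:an}. In particular $a_1=\Gamma(\alpha)w^{-\alpha}$.
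\end{theorem}

We evaluate these functions at
\[
g_D=De^{i\pi\alpha/2}=-De^{-i\theta},
\]
taking the value from above when $\alpha=2$. The universal curve is $R=\pi^{-1}\Im B(g_D)$. For $\alpha<2$, Eq.~\eqref{eq:stieltjes} gives
\begin{equation}\label{eq:lorentz}
R(\alpha,D)=\frac1\pi\int_0^\infty\frac{D\sin\theta}{(s-D\cos\theta)^2+D^2\sin^2\theta}\;\rho_\alpha(ds).
\end{equation}
For $\alpha>1$, Stieltjes inversion shows that $\rho_\alpha$ has the density $\rho_\alpha(s)=\pi^{-1}\Im B(-s+i0)$. In particular $R(2,D)=\rho_2(D)$.

The first link with the process is exact and needs no weak noise assumption. It concerns the integrated relaxation time of the mean position,
\[
T_{\rm rel}=\lim_{x\to\infty}\frac12\int_0^\infty\big(\E_xX_t-\E_{-x}X_t\big)\,dt .
\]
For comparison, a process that flips between $\pm1$ at rate $r$ has integrated relaxation time $1/(2r)$.

\begin{theorem}\label{thm:relax}
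For all $\alpha\in(0,2]$ and $D>0$, with all functions evaluated at $g_D$,
\[
T_{\rm rel}=\frac{\pi}{2\Im\kappa},\qquad
\kappa=\frac{M_2-\overline{\tilde M_2}}{M_1+\overline{\tilde M_1}} .
\]
In the symmetric well this reads $T_{\rm rel}=\Re M_1/(2R)$.
\end{theorem}

For example, if $\alpha=1$ and $c=0$, then $y=e^{-\mu\xi}$ with $\mu^3-\mu=iD$. In terms of the real root of $\nu^3+\nu=D$ one has $\mu=\sqrt{1+3\nu^2/4}+i\nu/2$. Hence $R=\pi^{-1}\nu\sqrt{1+3\nu^2/4}$ and $T_{\rm rel}=\pi/(2\nu)$.

The second link concerns the escape time itself.

\begin{theorem}\label{thm:escape}
Fix $\alpha_0>0$. In the symmetric well, as $D\to0$,
\begin{equation}\label{eq:main}
T=\frac1{R(\alpha,D)}+O\Big(\log\frac1D\Big)\qquad\text{uniformly in }\alpha\in[\alpha_0,2].
\end{equation}
For general $c$ put $\hat R=\pi^{-1}(\Im M_2-\Re\kappa\,\Im M_1)$, evaluated at $g_D$. With the same uniformity,
\begin{equation}\label{eq:maintilt}
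T\hat R=1+O\Big((R+\tilde R)\log\frac1D\Big),\qquad \hat R=R\,(1+O(D)).
\end{equation}
\end{theorem}

The error in \eqref{eq:main} is additive. It remains logarithmic when $\alpha$ is so close to $2$ that $T$ is exponentially large.

\section{DIFFUSIVE REGIMES}

It remains to describe $\rho_\alpha$. For $\alpha>1$ define
\[
S_\alpha=\int_{x_0}^{x_+}b(x)^{1/(\alpha-1)}\,dx,\qquad\text{so that } S_2=h .
\]
This has the form of an optimal path action \cite{BauleSollich} for a stable noise with no jumps towards the barrier.

\begin{theorem}\label{thm:weak}
(i) For $\alpha\le1$ and small $D$, $R=\pi^{-1}\sum_{n\ge1}a_n\sin(n\theta)D^n$, and the series converges.

(ii) Fix $\alpha_1\in(1,2)$ and $N\ge1$. Uniformly in $\alpha\in[\alpha_1,2]$, as $s\to0$ and $D\to0$,
\begin{align}
\rho_\alpha(s)&=P\exp\big(-S_\alpha\,s^{-1/(\alpha-1)}\big)\Big(1+O\big(s\log\tfrac1s\big)\Big),\label{eq:arrhenius}\\
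R(\alpha,D)&=\rho_\alpha(D)+\frac1\pi\sum_{n=1}^Na_n\sin(n\theta)\,D^n+O(\theta D^{N+1}).\label{eq:allorders}
\end{align}

(iii) For fixed $\alpha>1$, as $n\to\infty$,
\begin{equation}\label{eq:largeorder}
a_n\sim(\alpha-1)\,P\;\Gamma\big((\alpha-1)n\big)\,S_\alpha^{-(\alpha-1)n}.
\end{equation}
In particular, the series in (i) diverges for $1<\alpha<2$.
\end{theorem}

Eq.~\eqref{eq:lorentz} now shows how height turns into width. Its kernel is a Lorentzian centred at $D\cos\theta$ with half-width $D\sin\theta$. As $\alpha\to2$ the peak narrows and picks out $\rho_2(D)\sim r_K$. The tail reaches values of $s$ of order one, where $\rho_\alpha$ is not small. It contributes $a_1D\sin\theta/\pi=r_J$, because the first moment depends on the width alone. Every term of the jump series vanishes at $\alpha=2$, but by \eqref{eq:largeorder} its late coefficients still contain Kramers' prefactor and, in the limit, the barrier height.

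The moments also determine the curve at strong noise. By Theorem~\ref{thm:weak} they satisfy Carleman's condition $\sum a_n^{-1/(2n)}=\infty$. Under this condition the diagonal Pad\'e approximants of a Stieltjes series converge throughout the cut plane \cite{BGM}. So for every $\alpha<2$ and $D>0$, $R$ is a limit of rational functions built from the integrals \eqref{eq:an}.

\begin{corollary}\label{cor:sum}
As $D\to0$, uniformly in $\alpha\in[\alpha_0,2]$,
\[
1/T=(r_K+r_J)\big(1+O(D\log\tfrac1D)\big).
\]
The same holds if the level $x_-$ in the definition of $\tau$ is replaced by any fixed level in $(x_-,x_0)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:escape} it suffices to estimate $R$. Note that $r_J$ is comparable to $\theta D$. For $\alpha\le3/2$, Eq.~\eqref{eq:stieltjes} gives $R=r_J+O(D^2)$, and $r_K$ is negligible. For $\alpha\ge3/2$, Eq.~\eqref{eq:allorders} gives $R=\rho_\alpha(D)+r_J+O(\theta D^2)$. If $\theta\ge D^3$, then $\rho_\alpha(D)$ and $r_K$ are both $O(\theta D^2)$. If $\theta<D^3$, then $S_\alpha D^{-1/(\alpha-1)}=h/D+O(D)$, so $\rho_\alpha(D)=r_K(1+O(D\log\frac1D))$. The last assertion follows from Lemma~\ref{lem:hit}(c) and $1/T=O(D)$.
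\end{proof}

With the present normalization of the noise, the corollary shows that the factor $1.95^\alpha$ fitted in \cite{dAD} has the limiting value $2^\alpha$, whichever level is used. It also gives the profile of the crossover. With $v=h/D$, the equation $r_K=r_J$ reads $ve^{-v}=q_\alpha$, where $q_\alpha=h\,\Gamma(\alpha)\sin\theta/(\pi Pw^\alpha)$. For $\alpha$ near $2$ its weak noise root is $v_\alpha=-W_{-1}(-q_\alpha)$, with $W_{-1}$ the lower branch of the Lambert function. Since $r_J/r_K=q_\alpha e^v/v$,
\[
T\,r_K\longrightarrow\frac1{1+e^{\zeta}}\qquad\text{as }\alpha\uparrow2\text{ with }\frac hD-v_\alpha\to\zeta\in\mathbb R .
\]
So the intersection rule of \cite{dAD} locates the crossover correctly as $\alpha\uparrow2$, but at the intersection each law overestimates the escape time by a factor of two. For $c=0$ the threshold intensity satisfies $\sigma^2\sim2\Delta/\log\frac1{2-\alpha}$. Throughout this window \eqref{eq:main} has relative error $O(e^{-1/(4D)}\log\frac1D)$.

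\section{HETEROGENEOUS DIFFUSION}

In \cite{dAD} simulations of a specially built asymmetric potential show a different law in each well. The results above prove that this occurs in every asymmetric quartic double well.

Take $c>0$. Then $h>\tilde h$, because $h-\tilde h=\int_{x_-}^{x_+}b$ vanishes at $c=0$ and has derivative $x_+-x_-$ in $c$. Let $D\to0$ and $\alpha\uparrow2$ so that $D\log\frac1{2-\alpha}\to h_J\in(0,\infty)$. Both jump rates are then $e^{-(h_J+o(1))/D}$, and Corollary~\ref{cor:sum} gives
\[
D\log T\to\min(h,h_J),\qquad D\log\tilde T\to\min(\tilde h,h_J).
\]
If $\tilde h<h_J<h$, then $Tr_J\to1$ and $\tilde T\tilde r_K\to1$. The deep well obeys the jump law and the shallow well obeys Kramers' law, prefactors included. For $h_J<\tilde h$ both wells obey the jump law, and for $h_J>h$ both obey Kramers' law.

\section{CONCLUSION}

For quartic double wells, the height dominated law and the width dominated law are the peak and the tail of the single integral \eqref{eq:lorentz}. The functions behind it give the relaxation time exactly at every noise strength. In the symmetric well they give the mean escape time up to a logarithm, uniformly through the transition.

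There are two limitations. First, the method uses the cubic form of the drift, and we make no claim for other potentials. Second, the escape time, unlike the relaxation time, is not found exactly. At fixed $\alpha<2$ the error in \eqref{eq:main} hides the terms $n\ge2$ of \eqref{eq:allorders}. They become visible in $T$ as $\alpha\to2$, and all of them are visible in the crossover window.

\section{Appendix: proofs}

\subsection{Decaying solutions}

Put $z=g\xi^{\alpha-1}$. If $z$ were constant, $e^{-\mu\xi}$ would solve \eqref{eq:ode} whenever
\[
\mu^3-\mu-c=z .
\]
Let $\mu,\mu_0,\mu_-$ be the roots that continue $x_+,x_0,x_-$ into $\Im z>0$. They stay in the three components of the set where $\Im(\mu^3-\mu)=\Im\mu\,[3(\Re\mu)^2-(\Im\mu)^2-1]$ is positive. Thus $0<\arg\mu<\pi/3$, $\Re\mu>1/\sqrt3$, $\Im\mu_0<0$ and $2\pi/3<\arg\mu_-<\pi$. Two distinct roots $a\pm iv$ with $v$ real satisfy $3a^2=1+v^2$, which makes $a$ and $z$ real. Hence $\Re\mu>\Re\mu_0$ in the whole upper half-plane, and
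\begin{equation}\label{eq:args}
-\pi/3<\arg(\mu-\mu_j)<\pi/2,\qquad j\in\{0,-\},\quad\Im z>0 .
\end{equation}
For $z\ge0$ the root $\mu$ is real and has strictly the largest real part. For large $|z|$ we have $\mu\sim z^{1/3}$ and $\mu-\mu_j\sim\sqrt3\,e^{\pm i\pi/6}z^{1/3}$.

We need a WKB estimate with uniform constants. Set
\[
m=(1+|z|^2)^{1/6},\qquad \varepsilon=\frac{|z|}{m^4|\xi|},\qquad \Pi=3\mu^2-1=(\mu-\mu_0)(\mu-\mu_-),
\]
and note that $\varepsilon m\le1/|\xi|$.

\begin{lemma}\label{lem:wkb}
Let $\varphi\in[-\pi/2,0]$ and $r_0\ge1$. Let $\Sigma$ be the part $|\xi|\ge r_0$ of either the ray $\arg\xi=\varphi$ or the quadrant $-\pi/2\le\arg\xi\le0$. Suppose that a continuous root $\mu$ satisfies $\Re[e^{i\varphi}(\mu-\mu_j)]\ge\gamma m$ on $\Sigma$ for both other roots, with $\gamma>0$. There are $\varepsilon_0,C>0$, depending only on $\gamma$, such that if $\varepsilon\le\varepsilon_0$ on $\Sigma$, then \eqref{eq:ode} has a solution without zeros in $\Sigma$ for which $p=-y'/y$ obeys
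\begin{equation}\label{eq:wkb}
\Big|p-\mu-\frac{\Pi'}{2\Pi}\Big|\le\frac{C\varepsilon}{|\xi|},\qquad |p-\mu|+\frac{|p'|}{m}\le C\varepsilon m .
\end{equation}
Up to a factor it is the only solution with $(p-\mu)/m\to0$ and $p'/m^2\to0$ along $\arg\xi=\varphi$. The function $p$ is holomorphic in $g$ wherever the hypotheses hold locally uniformly.
\end{lemma}

\begin{proof}
The equation for $p$ is $p''-3pp'+p^3-p-c=z$. Since $|\mu|\le Cm$ and $|\Pi|\ge\gamma^2m^2$, implicit differentiation gives $|\mu^{(j)}|\le C\varepsilon m^2|\xi|^{1-j}$ for $j=1,2,3$. Hence $p_1=\Pi'/(2\Pi)=3\mu\mu'/\Pi$ satisfies $|p_1^{(j)}|\le C\varepsilon m|\xi|^{-j}$ for $j=0,1,2$. Writing $p=\mu+p_1+\zeta$, we get $\zeta''-3\mu\zeta'+\Pi\zeta=G-G_0$, where
\begin{align*}
G_0&=\mu''+p_1''-3(\mu p_1'+\mu'p_1+p_1p_1')+3\mu p_1^2+p_1^3,\\
G&=3(p_1+\zeta)\zeta'+3(\mu'+p_1'-2\mu p_1-p_1^2)\zeta-3(\mu+p_1)\zeta^2-\zeta^3 .
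\end{align*}
Let $v=(\zeta/m,\zeta'/m^2)$. Then $|G_0|/m^3\le C\varepsilon/(m|\xi|)$. The term $G/m^3$ vanishes at $v=0$ and has Lipschitz constant $O(\varepsilon+|v|)$ for $|v|\le1$.

The half-line $\xi+re^{i\varphi}$, $r\ge0$, stays in $\Sigma$. Parametrize it by $\ell$ with $d\ell=m\,dr$. The homogeneous equation becomes
\[
\frac{dv}{d\ell}=\big(J+O(\varepsilon)\big)v,\qquad J=e^{i\varphi}\begin{pmatrix}0&1\\-\Pi/m^2&3\mu/m\end{pmatrix}.
\]
Here $J$ is bounded, $dJ/d\ell=O(\varepsilon)$, and the eigenvalues $e^{i\varphi}(\mu-\mu_j)/m$ have real part at least $\gamma$. We use the standard argument for slowly varying systems \cite{Coppel}. The solution of $J^*\mathsf H+\mathsf HJ=I$ is positive, bounded and boundedly invertible, and $d(v^*\mathsf Hv)/d\ell\ge|v|^2/2$ for small $\varepsilon_0$. So the backward propagator decays exponentially in $\ell$.

Variation of constants from $r=\infty$ now gives an integral equation for $v$. The weight $\varepsilon/(m|\xi|)=|z|/(m^5|\xi|^2)$ decreases along the half-line, because $|\alpha-1|\le1$. For suitable $C'$ and small $\varepsilon_0$ the integral operator is therefore a contraction of the set $|v|\le C'\varepsilon/(m|\xi|)$. The iterates for $\zeta$ are holomorphic in $g$ and, in the quadrant, in $\xi$. This gives existence, \eqref{eq:wkb} and holomorphy. Any solution with $v\to0$ satisfies the same integral equation, which near infinity is also a contraction in the supremum norm. This gives uniqueness.
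\end{proof}

For $\alpha=1$ take $y=e^{-\mu(g)\xi}$. For $\alpha\ne1$, and $g$ near any nonzero point of the closed upper half-plane, apply the lemma in the quadrant with $\varphi=-\pi/12$ and $r_0$ large. If $\alpha<1$ the hypothesis holds because $z\to0$, and $g=0$ is also allowed. If $\alpha>1$ it holds because $|z|\to\infty$ and $\arg(\mu-\mu_j)$ stays close to $[-\pi/3,\pi/2]$. By uniqueness these local constructions agree up to a factor.

The solution $y$ extends to the whole quadrant. Since $\xi^{\alpha-1}$ is integrable, $y,y',y''$ have limits at $0$ that do not depend on the direction of approach. With the normalization $y(r_0)=1$ these limits are holomorphic in $g$.

\subsection{Proof of Theorem~\ref{thm:structure}}

With $y_0=y$, Eq.~\eqref{eq:ode} is equivalent to the cyclic system
\begin{equation}\label{eq:system}
-y_0'-x_+y_0=y_1,\qquad -y_1'-x_-y_1=y_2,\qquad -y_2'-x_0y_2=z\,y_0 .
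\end{equation}
If $y(0)=1$, then $y_2(0)=B$ and $y_1(0)=M_1-x_+=:A$.

\medskip\noindent\emph{Upper half-plane.}
Let $\vartheta=\arg g\in(0,\pi)$ and $\xi>0$. Put $q_1=y_1/y_0$, $q_2=y_2/y_1$, $q_3=zy_0/y_2$ and $\delta_j=\arg q_j$. We have $q_1=p-x_+$, $q_1q_2=(p-x_+)(p-x_-)-p'$ and $q_1q_2q_3=z$. Also $|\mu-x_+|\ge|z|/(Cm^2)$ and $|\mu-x_-|\ge m/C$. So by \eqref{eq:wkb}, as $\xi\to\infty$, the $q_j$ equal $\mu-x_+$, $\mu-x_-$, $\mu-x_0$ up to factors $1+O(1/\xi)$.

The arguments of these three numbers add up to $\vartheta$, by continuity from small $z$. Each is at least a constant times $\min(1,|z|)$, which is much larger than $1/\xi$. Thus for large $\xi$
\begin{equation}\label{eq:simplex}
\delta_1,\delta_2,\delta_3>0,\qquad\delta_1+\delta_2+\delta_3=\vartheta .
\end{equation}
While this holds, \eqref{eq:system} gives, with indices modulo $3$,
\[
-\delta_j'=|q_{j+1}|\sin\delta_{j+1}-|q_j|\sin\delta_j\ge-|q_j|\,\delta_j .
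\]
So \eqref{eq:simplex} persists as $\xi$ decreases, as long as no $y_j$ vanishes. Suppose that $\xi_0\ge0$ is the largest zero of $y_0y_1y_2$. The three functions cannot all vanish there, so $y_{j-1}(\xi_0)=0\ne y_j(\xi_0)$ for some $j$. Integrating \eqref{eq:system} from $\xi_0$ then shows that $\delta_j\to\pi$ as $\xi\downarrow\xi_0$, contrary to \eqref{eq:simplex}. Hence we may normalize $y(0)=1$, and the arguments of $y_1/y_0$ and $y_2/y_0$ lie in $[0,\vartheta]$ for all $\xi\ge0$. In particular $\Im A\ge0$ and $\Im B\ge0$.

\medskip\noindent\emph{Positive axis.}
Let $g>0$. Consider any solution that is $O(e^{-\beta\xi})$ for some $\beta>1/\sqrt3$. By the equation its derivatives obey such a bound too. The function $v=e^{\xi/\sqrt3}y$ solves $-v'''+\sqrt3\,v''=(z+c+c_*)v$. If $y(\xi_0)=0$, multiplying by $\bar v$ and integrating gives
\[
-\tfrac12|v'(\xi_0)|^2-\sqrt3\int_{\xi_0}^\infty|v'|^2=\int_{\xi_0}^\infty(z+c+c_*)|v|^2,
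\]
so $y\equiv0$. The solution constructed above decays in this way. It therefore has no zero on $[0,\infty)$, it is the only such solution with $y(0)=1$, and it is real. Letting $\vartheta\downarrow0$ gives $y_1,y_2\ge0$, and hence
\begin{equation}\label{eq:ybound}
0<y(\xi)\le e_+(\xi):=e^{-x_+\xi}\qquad(g>0).
\end{equation}
Schwarz reflection extends $M_1,M_2$ to the cut plane.

\medskip\noindent\emph{The representation.}
For $g>0$, integrating \eqref{eq:system} gives
\[
y=e_+-gKy,\qquad B=g\int_0^\infty e^{x_0\xi}\xi^{\alpha-1}y\,d\xi,\qquad 0\le A\le\frac{B}{x_0-x_-},
\]
where
\[
(Kf)(\xi)=\int_0^\xi\!dr_1\int_{r_1}^\infty\!dr_2\int_{r_2}^\infty\!dr_3\;e^{-x_+(\xi-r_1)+x_-(r_2-r_1)+x_0(r_3-r_2)}\,r_3^{\alpha-1}f(r_3).
\]
The kernel of $K$ is positive, and $K[(1+\xi)^ne_+]\le C_n(1+\xi)^{n+2}e_+$. So the numbers
\begin{equation}\label{eq:an}
a_n=\int_0^\infty e^{x_0\xi}\,\xi^{\alpha-1}\,(K^{n-1}e_+)(\xi)\,d\xi
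\end{equation}
are finite, and each is bounded uniformly in $\alpha\in[\alpha_0,2]$. Iterating and using \eqref{eq:ybound}, we find that $E_N(g)=B(g)-\sum_{n\le N}(-1)^{n-1}a_ng^n$ satisfies
\begin{equation}\label{eq:EN}
|E_N(g)|\le a_{N+1}\,g^{N+1}\qquad(g>0,\ N\ge0).
\end{equation}
Moreover $Ky\le e_+/g$. As $g\to\infty$, therefore, $y\to0$ locally in measure, and $B/g\to0$ by dominated convergence.

A function that is holomorphic in the cut plane, nonnegative on $(0,\infty)$, and has nonnegative imaginary part in the upper half-plane is of the form $f_0+f_1g+\int g(s+g)^{-1}\varsigma(ds)$, with $f_0,f_1\ge0$ and $\varsigma$ a positive measure \cite[Theorem 6.2]{SSV}. This applies to $A$ and $B$, and the limits just found give $f_0=f_1=0$ for both. This proves \eqref{eq:stieltjes}. Comparing with \eqref{eq:EN} as $g\downarrow0$, by induction and monotone convergence, identifies the moments with \eqref{eq:an}.

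\medskip\noindent\emph{Negative axis.}
Let $\alpha>1$ and $g=se^{i\pi}$. The coefficients of \eqref{eq:ode} are real, so $Z=\Im(y\bar y')$ is a Wronskian of two solutions. Differentiation shows that $Z$ solves \eqref{eq:ode} with $(c,g)$ replaced by $(-c,s)$. For large $\xi$ we have $Z=|y|^2\Im p$ and $p\sim|z|^{1/3}e^{i\pi/3}$, so $Z$ is positive and decays faster than any exponential. By the uniqueness shown above,
\begin{equation}\label{eq:Z}
Z(\xi)=Z(0)\,\tilde y(\xi;s),\qquad Z(0)>0 .
\end{equation}
Hence $y(0)\neq0$, and $M_1,M_2$ continue across the axis. \qed

\medskip
We record two consequences for later use. For $\Im g>0$, let $y=y(\cdot\,;g)$ and $\tilde y=\tilde y(\cdot\,;-g)$. The expression $y''\tilde y-y'\tilde y'+y\tilde y''-y\tilde y$ has derivative zero and vanishes at infinity. Therefore
\begin{equation}\label{eq:functional}
M_2(g)-M_1(g)\,\tilde M_1(-g)+\tilde M_2(-g)=1 .
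\end{equation}
For $\alpha>1$ this extends by continuity to $g<0$.

Next, for each $\eta>0$ the representations of $A$ and $B$ give, uniformly in $\alpha\in[\alpha_0,2]$,
\begin{equation}\label{eq:bound1}
|A|+|B|\le C|g|,\qquad |A'|+|B'|\le C\qquad(|\arg g|\le\pi-\eta).
\end{equation}
Now let $\alpha\in[\alpha_1,2]$, $\eta=(\alpha_1-1)\pi/24$ and $|\arg g-\pi|\le\eta$. On the ray $\arg\xi=-\pi/12$ we have $\pi/2\le\arg z\le\pi-\eta$, where $|\mu-\mu_j|\ge m/C$ by compactness. Also $\varepsilon\le|g|$ for $|\xi|\ge1$. By \eqref{eq:args}, Lemma~\ref{lem:wkb} applies on this ray with $r_0=1$ and uniform constants when $|g|$ is small. By uniqueness it continues the same solution $y$. At $|\xi|=1$ it gives $p=x_++O(|g|)$ and $p'=O(|g|)$, and $z=O(|g|)$ on the rest of the ray down to $0$. Consequently
\begin{equation}\label{eq:bound2}
|A|+|B|\le C|g|\qquad(0\le\arg g\le\pi+\eta,\ |g|\text{ small},\ \alpha_1\le\alpha\le2).
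\end{equation}

\subsection{Proof of Theorem~\ref{thm:relax}}

Eq.~\eqref{eq:scaled} has a unique global solution \cite{IP08}, and solutions driven by the same noise stay ordered. The generator is $\cL=b\,\partial_x+D\cA$, where $\cA e^{ikx}=-|k|^\alpha e^{ikx}$. For $\alpha<2$,
\[
\cA f(x)=C_\alpha\int_0^\infty\frac{f(x+v)+f(x-v)-2f(x)}{v^{1+\alpha}}\,dv,\qquad C_\alpha=\frac{\Gamma(\alpha+1)\sin\theta}{\pi}.
\]
We use Dynkin's formula for stopping times of finite mean and for $f\in C^2$ with $f''$ bounded and $|f'|\le C/(1+|x|)$. Such $f$ obey $|f(x+v)-f(x)|\le C\log(1+|v|)$, so the martingale in It\^o's formula has bracket at most $Ct$. The inequality $\cL\log(1+x^2)\le C-x^2$ makes the other terms integrable.

Take $g=g_D$, and for $k\ge0$ set $\psi(k)=y(-ik)$ and $\chi(k)=\overline{\tilde y(-ik)}$. On this axis $z=iDk^{\alpha-1}$, so both functions solve
\[
\psi'''+\psi'=(Dk^{\alpha-1}-ic)\,\psi .
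\]
We have $\psi'/\psi=ip=i\mu+O(1/k)$, and for large $k$ the value $\Im\mu$ is at least a constant times $\min(1,k^{\alpha-1})$. Hence $\psi$, $\chi$ and their derivatives decay faster than any power. Their Wronskian $U=\psi'\chi-\psi\chi'=i\psi\chi\,(p+\overline{\tilde p})$ is nonzero for large $k$. It satisfies
\[
U'=\psi''\chi-\psi\chi'',\qquad U''+U=\psi''\chi'-\psi'\chi'',\qquad U'''+U'+(Dk^{\alpha-1}-ic)\,U=0 .
\]
Multiplying the last equation by $\bar U$ and integrating the real part gives
\begin{equation}\label{eq:energy}
\Re\big(\bar U(0)U''(0)\big)-\tfrac12|U'(0)|^2+\tfrac12|U(0)|^2=D\int_0^\infty k^{\alpha-1}|U|^2\,dk>0 .
\end{equation}
So $U(0)=i(M_1+\overline{\tilde M_1})\ne0$, and $\kappa$ is well defined. The function $u=U/U(0)$ has $u'(0)=i\kappa$ and $1+u''(0)=M_2-\kappa M_1$. Define
\[
F(x)=\int_0^\infty(1-e^{ikx})\,u(k)\,\frac{dk}k,\qquad f=-\Im F .
\]
Put $\hat u=\int_0^\infty e^{ikx}u\,dk$. Then $F'=-i\hat u=O(1/(1+|x|))$, and integration by parts gives
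\[
D\cA F=-\int_0^\infty e^{ikx}(u'''+u'-icu)\,dk=1+u''(0)-ixu'(0)-x^2+ib(x)\hat u .
\]
Therefore
\begin{equation}\label{eq:LF}
\cL F=-\big[x^2-M_2-\kappa(x-M_1)\big],\qquad \cL f=-x\Im\kappa-\Im(M_2-\kappa M_1).
\end{equation}
By Dirichlet's integral and the Riemann--Lebesgue lemma, $f$ has finite limits at $\pm\infty$, and $f(\infty)-f(-\infty)=\pi$.

Suppose that $\Im\kappa=0$. Then $\cL f$ is constant, and the constant is zero because $f$ is bounded. For $\delta>0$, a maximum point of $f-\delta\log(1+x^2)$ satisfies $\cL\log(1+x^2)\ge0$, so it lies in a fixed compact set. Letting $\delta\to0$ shows that $f$ attains its supremum. At that point $f'=\cA f=0$. This forces $f$ to be constant, by the integral formula for $\cA$ if $\alpha<2$, and by the equation $Df''+bf'=0$ if $\alpha=2$. So in fact $\Im\kappa\neq0$.

For $x>x'$ and a common noise, let $d(t)=\E(X^x_t-X^{x'}_t)\ge0$. Dynkin's formula gives
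\[
f(x)-f(x')-\E\big[f(X_t^x)-f(X^{x'}_t)\big]=\Im\kappa\int_0^td(s)\,ds .
\]
The left side is bounded, so $d$ is integrable and tends to zero along a sequence. Since $f$ is Lipschitz, $f(x)-f(x')=\Im\kappa\int_0^\infty d(s)\,ds$. Letting $x=-x'\to\infty$ proves the theorem. \qed

\medskip
The proof also shows that $f$ is increasing. By Fourier inversion $u(k)=\pi^{-1}\int e^{-ikx}f'(x)\,dx$, so $|u|\le1$.

\subsection{Proof of Theorem~\ref{thm:escape}}

Write $\Lambda=\log(1/D)$. All estimates are for small $D$ and are uniform in $\alpha\in[\alpha_0,2]$.

\begin{lemma}\label{lem:hit}
Fix $x_*\in(x_-,x_0)$, and let $\tau_+=\inf\{t:X_t\le x_+\}$.

(a) $\sup_{x\ge x_+}\E_x\int_0^{\tau_+}(1+X_t)\,dt=O(\Lambda)$.

(b) From any starting point, the mean time spent in $(x_-,x_*]$ before $\tau$ is $O(\Lambda)$.

(c) $T<\infty$, and $\sup_{x\le x_*}\E_x\tau=O(\Lambda+D\Lambda T)$.
\end{lemma}

\begin{proof}
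Fix $x'\in(x_*,x_0)$. Let $I$ be $(x_+,\infty)$ or $(x_-,x')$, with left end $a$. On $I$ we have $b(x)\le-\beta(x-a)$ for some $\beta>0$. Until it leaves $I$, the process therefore satisfies $X-a\le Y$, where $dY=-\beta Y\,dt+D^{1/\alpha}dL_\alpha$ and $Y_0=X_0-a$. Now $Y_t$ is $Y_0e^{-\beta t}$ plus a symmetric stable variable of scale $[D(1-e^{-\alpha\beta t})/(\alpha\beta)]^{1/\alpha}$, and the standard stable density is at most $\Gamma(1+1/\alpha)/\pi$. So if $X_0\le4$ and $t_0$ is a large multiple of $\Lambda$, then $Y_{t_0}\le0$ with probability at least $1/3$. On this event $X$ has left $I$ by time $t_0$.

We have $\cL\arctan x\le3-x$. Hence the mean time to reach $(-\infty,4]$ is at most $\pi$ from any point. The Markov property gives $\E_x\tau_+=O(\Lambda)$, and the same inequality gives $\E_x\int_0^{\tau_+}X_t\,dt\le\pi+3\E_x\tau_+$. This proves (a).

The mean exit time from $(x_-,x')$ is likewise $O(\Lambda)$. A smooth nondecreasing function that equals $0$ left of $x_*$ and $1$ right of $x'$ is mapped by $\cL$ to a function at most $CD$. So from $x\le x_*$ the exit is to the right with probability $O(D\Lambda)$. The number of such attempts before $\tau$ has bounded mean, which proves (b).

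The drift is bounded above on $[x_-,\infty)$ and the noise is unbounded. So for fixed $D$ the probability that $\tau\le1$ is bounded below on $x\le x_+$. With (a) this gives $T<\infty$. By ordering and (a), $\sup_x\E_x\tau\le T+O(\Lambda)$. The exit estimates of the previous paragraph now give (c).
\end{proof}

\noindent\emph{Step 1: the coefficients.}
Functions written without an argument are evaluated at $g_D$. By \eqref{eq:bound1} and \eqref{eq:bound2}, $M_j=x_+^j+O(D)$, $\kappa=-x_0+O(D)$ and $R=O(D)$. By \eqref{eq:lorentz}, and trivially for $\alpha=2$,
\[
\pi R\ge D\sin\theta\int\frac{\rho_\alpha(ds)}{(s+D)^2}\ge D\sin\theta\,(a_1-2Da_2),\qquad\text{so}\quad\theta D=O(R).
\]
Since $-g_D=De^{-i\theta}$, Eq.~\eqref{eq:bound1} gives $\tilde M_j(-g_D)=\tilde M_j(D)+O(\theta D)$. Thus \eqref{eq:functional} becomes
\begin{equation}\label{eq:approxrel}
M_2-\tilde M_1(D)\,M_1+\tilde M_2(D)-1=O(\theta D).
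\end{equation}
Its imaginary part gives $\pi R=(x_0+\tilde M_1(D))\Im M_1+O(\theta D)$, and $x_0+\tilde M_1(D)\to x_0-x_->0$. So $\Im M_1$ and $\Im M_2$ are $O(R)$. The same holds for the left well. It follows that
\[
\hat R=R\,(1+O(D)),\qquad\Im\kappa=O(R+\tilde R),\qquad|\cL f(x)|\le C(R+\tilde R)(1+|x|).
\]

\medskip\noindent\emph{Step 2: a first identity.}
Let $d_j=T^{-1}\E_{x_+}\int_0^\tau X_t^j\,dt-M_j$ for $j=1,2$. By \eqref{eq:LF},
\[
T(d_2-\kappa d_1)=F(x_+)-\E F(X_\tau).
\]
Since $f$ is increasing, Dynkin's formula and Lemma~\ref{lem:hit}(a) give, for $x\ge x_+$,
\[
0\le f(x)-f(x_+)\le\E_x\int_0^{\tau_+}|\cL f(X_t)|\,dt=O\big((R+\tilde R)\Lambda\big).
\]
The mirror estimate holds for $x\le x_-$. The total increase of $f$ is $\pi$, so
\begin{equation}\label{eq:id1im}
T\,\Im(d_2-\kappa d_1)=-\pi+O\big((R+\tilde R)\Lambda\big).
\end{equation}
Split the integral for $F$ at $k=1$ and $k=D^{-1/\alpha}$. Use $|u|\le1$ on the first two pieces, and the Cauchy--Schwarz inequality with \eqref{eq:energy} on the third. This gives $|F(x)|\le C(\Lambda+\log(2+|x|))$. The overshoot $x_--X_\tau$ is at most the size of the last jump. By the compensation formula,
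\[
\E\log(2+|X_\tau|)\le C+TDC_\alpha\int_1^\infty v^{-1-\alpha}\log v\,dv=O(1+\theta DT).
\]
Hence
\begin{equation}\label{eq:id1}
T(d_2-\kappa d_1)=O(\Lambda+\theta DT).
\end{equation}

\medskip\noindent\emph{Step 3: a second identity.}
Now let $\tilde y=\tilde y(\cdot\,;D)$, so that $0<\tilde y\le e^{x_-\xi}$ by \eqref{eq:ybound}. For $x>x_-$ define
\[
H(x)=\int_0^\infty(1-e^{-\xi x})\,\tilde y(\xi)\,\frac{d\xi}\xi,\qquad Q(x)=x^2-\tilde M_1(D)\,x+\tilde M_2(D)-1 .
\]
The Laplace transform of the equation for $\tilde y$ reads
\[
b(x)H'(x)-D\int_0^\infty\xi^{\alpha}e^{-\xi x}\,\tilde y\,\frac{d\xi}\xi=-Q(x).
\]
Let $l=(x_0-x_-)/4$ and $x_*=x_-+2l$. Multiply $H$ by a smooth cutoff that equals $0$ left of $x_-+l/2$ and $1$ right of $x_-+l$. Then $H''$ and $(1+|x|)H'$ are uniformly bounded. For $\alpha<2$ and $x\ge x_*$, jumps longer than $l$ contribute $O(C_\alpha)=O(\theta)$ to $\cA H(x)$. The shorter jumps contribute $-\int_0^\infty\Psi(\xi)e^{-\xi x}\tilde y\,d\xi/\xi$, where
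\[
\Psi(\xi)=2C_\alpha\int_0^l\frac{\cosh(\xi v)-1}{v^{1+\alpha}}\,dv=\xi^2+O\big(\theta(\xi^2+\xi^4)e^{l\xi}\big),
\]
because $C_\alpha l^{2-\alpha}/(2-\alpha)=1+O(\theta)$. Also $|\xi^2-\xi^\alpha|\le(2-\alpha)|\log\xi|\,(\xi^2+\xi^{\alpha_0})$, and $e^{-\xi x}\tilde y\le e^{-2l\xi}$. Therefore $\cL H=-Q+O(\theta D)$ on $[x_*,\infty)$, with no error at $\alpha=2$. On $[x_-,x_*]$ we have $\cL H+Q=O(1)$. Since $H(X_\tau)=0$, Dynkin's formula, Lemma~\ref{lem:hit}(b) and \eqref{eq:approxrel} give
\begin{equation}\label{eq:id2}
T\big(d_2-\tilde M_1(D)\,d_1\big)=O(\Lambda+\theta DT).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Since $\tilde M_1(D)-\kappa\to x_0-x_-\neq0$, subtracting \eqref{eq:id2} from \eqref{eq:id1} gives $Td_1=O(\Lambda+\theta DT)$. The time averages are real, so $\Im(d_2-\kappa d_1)=-\pi\hat R-\Im\kappa\,\Re d_1$. Then \eqref{eq:id1im} yields
\[
T\hat R=1+O\big((R+\tilde R)(\Lambda+\theta DT)\big).
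\]
As $\theta D=O(\hat R)$ and $R+\tilde R=O(D)$, this shows first that $T\hat R$ is bounded, and then \eqref{eq:maintilt}. For $c=0$ the number $\kappa$ is purely imaginary, so $\hat R=R=\tilde R$, and \eqref{eq:main} follows. \qed

\subsection{Proof of Theorem~\ref{thm:weak}}

For $\alpha\le1$ the construction of $y$ includes $g=0$, where $y=e_+$. So $B$ is holomorphic at $0$. Since $\Im[(-1)^{n-1}g_D^n]=D^n\sin n\theta$, part (i) follows.

\medskip\noindent\emph{Proof of \eqref{eq:arrhenius}.}
Let $g=se^{i\pi}$. As in the proof of \eqref{eq:bound2}, Eq.~\eqref{eq:wkb} holds with uniform constants on the ray $\arg\xi=-\pi/12$, $|\xi|\ge1$. There $\varepsilon\le\min(s,1/|\xi|)$, so the error $C\varepsilon/|\xi|$ has integral $O(s\log\frac1s)$. The segment $|\xi|\le1$ contributes an error $O(s)$. Hence, as $\xi\to\infty$ on the ray,
\begin{equation}\label{eq:yasym}
y(\xi)\sim\big(1+O(s\log\tfrac1s)\big)\Big(\frac{|b'(x_+)|}{\Pi(\xi)}\Big)^{1/2}\exp\Big(-\int_0^\xi\mu\Big),
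\end{equation}
where the first factor does not depend on $\xi$. By the quadrant version of \eqref{eq:wkb}, the error accumulated on a large arc from the ray to the real axis tends to zero. The function $\mu$ is holomorphic between the ray and the axis, and continuous up to both. By Cauchy's theorem \eqref{eq:yasym} therefore holds on the real axis, with the integral taken along that axis.

Lemma~\ref{lem:wkb} with $\varphi=0$ and $r_0=1$ applies to $\tilde y(\cdot\,;s)$, whose characteristic root is $-\mu_-$. It gives
\[
\tilde y(\xi;s)\sim\big(1+O(s\log\tfrac1s)\big)\Big(\frac{|b'(x_-)|}{3\mu_-^2-1}\Big)^{1/2}\exp\Big(\int_0^\xi\mu_-\Big).
\]
For large real $\xi$ we have $\mu_0=\bar\mu$, so $|\Pi|=2\Im\mu\,(3\mu_-^2-1)^{1/2}$. Also $Z\sim|y|^2\Im\mu$. Inserting both asymptotic forms in \eqref{eq:Z} gives
\[
Z(0)=\big(1+O(s\log\tfrac1s)\big)\frac{|b'(x_+)|}{2|b'(x_-)|^{1/2}}\exp\Big(-\int_0^\infty(2\Re\mu+\mu_-)\,d\xi\Big).
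\]
The roots sum to zero, so the integrand vanishes once $\mu$ is not real. Before that it equals $\mu-\mu_0$, the length of the interval $\{x\in(x_0,x_+):b(x)>s\xi^{\alpha-1}\}$. By Fubini's theorem the integral is $S_\alpha s^{-1/(\alpha-1)}$.

Finally $\Im M_1=Z(0)$ and $\Im M_2=-Z'(0)=\tilde M_1(s)Z(0)$, so
\[
\pi\rho_\alpha(s)=\big(x_0+\tilde M_1(s)\big)Z(0)=\big(x_0-x_-+O(s)\big)Z(0).
\]
We have $|b'(x_+)|=w(x_+-x_-)$, $|b'(x_-)|=(x_0-x_-)(x_+-x_-)$ and $b'(x_0)=w(x_0-x_-)$. With these values the prefactor of $\rho_\alpha$ equals $P$.

\medskip\noindent\emph{Proof of \eqref{eq:allorders}.}
Let $N'\ge N$. By \eqref{eq:bound2}, the function $\vartheta\mapsto E_{N'}(De^{i\vartheta})$ is holomorphic and uniformly bounded on the rectangle $0<\Re\vartheta<\pi+\eta$, $|\Im\vartheta|<1$. By \eqref{eq:EN} it is $O(D^{N'+1})$ on the left side. The harmonic measure of that side is at least some $\nu=\nu(\eta)>0$ on a fixed neighbourhood of $[\pi/2,\pi]$. By the two-constants theorem \cite{Ransford}, the function is $O(D^{\nu(N'+1)})$ there.

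Choose $N'$ with $\nu(N'+1)\ge N+1$. By Cauchy's estimate the derivative in $\vartheta$ is $O(D^{N+1})$ on $[\pi/2,\pi]$. Thus
\[
\Im E_{N'}(g_D)=\Im E_{N'}(De^{i\pi})+O(\theta D^{N+1})=\pi\rho_\alpha(D)+O(\theta D^{N+1}).
\]
The terms $a_nD^n\sin n\theta$ with $N<n\le N'$ are also $O(\theta D^{N+1})$. This proves (ii).

\medskip\noindent\emph{Proof of \eqref{eq:largeorder}.}
For any $s_0>0$, the range $s>s_0$ contributes at most $a_1s_0^{1-n}$ to $a_n$. On $s<s_0$ insert \eqref{eq:arrhenius} and substitute $v=S_\alpha s^{-1/(\alpha-1)}$. Let $n\to\infty$, and then $s_0\to0$. This gives \eqref{eq:largeorder}. For $1<\alpha<2$ the sequence $\sin n\theta$ does not tend to zero, so the series diverges. \qed

\begin{thebibliography}{99}
\bibitem{Anugu} S.~R. Anugu, S.~R. Athreya and V.~S. Borkar. Small noise asymptotics for a class of jump-diffusions with heavy tails for large times. arXiv:2603.08919, 2026.
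\bibitem{BGM} G.~A. Baker and P.~Graves-Morris. \emph{Pad\'e Approximants}, 2nd ed., Chapter 5. Cambridge University Press, 1996.
\bibitem{BauleSollich} A.~Baule and P.~Sollich. Exponential increase of transition rates in metastable systems driven by non-Gaussian noise. arXiv:1501.00374.
\bibitem{BenderWu} C.~M. Bender and T.~T. Wu. Anharmonic oscillator. II. A study of perturbation theory in large order. \emph{Phys. Rev. D} 7:1620, 1973.
\bibitem{Capala} K.~Capa{\l}a, B.~Dybiec and E.~Gudowska-Nowak. Peculiarities of escape kinetics in the presence of athermal noises. arXiv:1909.00196, 2019.
\bibitem{Chechkin05} A.~V. Chechkin, V.~Yu. Gonchar, J.~Klafter and R.~Metzler. Barrier crossing of a L\'evy flight. \emph{Europhys. Lett.} 72:348, 2005.
\bibitem{Chechkin07} A.~V. Chechkin, O.~Yu. Sliusarenko, R.~Metzler and J.~Klafter. Barrier crossing driven by L\'evy noise: universality and the role of noise intensity. \emph{Phys. Rev. E} 75:041101, 2007.
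\bibitem{Coppel} W.~A. Coppel. \emph{Dichotomies in Stability Theory}. Springer, 1978.
\bibitem{dAD} I.~del Amo and P.~Ditlevsen. Escape by jumps and diffusion by $\alpha$-stable noise across the barrier in a double well potential. arXiv:2308.05684, 2023.
\bibitem{DitlevsenPRE} P.~D. Ditlevsen. Anomalous jumping in a double-well potential. \emph{Phys. Rev. E} 60:172, 1999.
\bibitem{DitlevsenGRL} P.~D. Ditlevsen. Observation of $\alpha$-stable noise induced millennial climate changes from an ice-core record. \emph{Geophys. Res. Lett.} 26:1441, 1999.
\bibitem{DoreyTateo} P.~Dorey and R.~Tateo. Differential equations and integrable models: the $SU(3)$ case. \emph{Nucl. Phys. B} 571:583, 2000.
\bibitem{Dubkov23} A.~A. Dubkov, C.~Guarcello and B.~Spagnolo. Enhancement of stability of metastable states in the presence of L\'evy noise. arXiv:2311.13464, 2023.
\bibitem{Dubkov09} A.~A. Dubkov, A.~La Cognata and B.~Spagnolo. The problem of analytical calculation of barrier crossing characteristics for L\'evy flights. \emph{J. Stat. Mech.} P01002, 2009.
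\bibitem{FrischLloyd} H.~L. Frisch and S.~P. Lloyd. Electron levels in a one-dimensional random lattice. \emph{Phys. Rev.} 120:1175, 1960.
\bibitem{IP06} P.~Imkeller and I.~Pavlyukevich. First exit times of SDEs driven by stable L\'evy processes. \emph{Stochastic Process. Appl.} 116:611, 2006.
\bibitem{IP08} P.~Imkeller and I.~Pavlyukevich. Metastable behaviour of small noise L\'evy-driven diffusions. \emph{ESAIM Probab. Stat.} 12:412, 2008.
\bibitem{Kramers} H.~A. Kramers. Brownian motion in a field of force and the diffusion model of chemical reactions. \emph{Physica} 7:284, 1940.
\bibitem{Langer} J.~S. Langer. Theory of the condensation point. \emph{Ann. Phys.} 41:108, 1967.
\bibitem{LS} H.~Lundmark and J.~Szmigielski. Degasperis--Procesi peakons and the discrete cubic string. \emph{Int. Math. Res. Pap.} 2005:53, 2005.
\bibitem{Ransford} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
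\bibitem{SSV} R.~L. Schilling, R.~Song and Z.~Vondra\v{c}ek. \emph{Bernstein Functions}, 2nd ed. De Gruyter, 2012.
\bibitem{Simon} B.~Simon. Coupling constant analyticity for the anharmonic oscillator. \emph{Ann. Phys.} 58:76, 1970.
\bibitem{WangRhee} X.~Wang and C.-H. Rhee. First-exit time analysis for truncated heavy-tailed dynamical systems. arXiv:2602.07968, 2026.
\end{thebibliography}

\end{document}
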